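# A short computation of the Euler rings of $\mathbb{CP}^n$ and of products of odd spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prigge proved that the Euler ring of $\mathbb{CP}^n$ is the polynomial ring $\mathbb Q[\kappa_1,\dots,\kappa_{n-1},\kappa_{n+1}]$, and that the Euler rings of certain products of odd spheres are trivial. We give short proofs that use no algebraic models of fibrations. For $\mathbb{CP}^n$, the class $\kappa_i$ is the $i$-th power sum of the values of $f'$ at the roots of a polynomial $f$, and the Jacobian matrix of the generators is diagonal at $f=t^{n+1}-1$. For odd spheres, a scaling argument shows that the fibrewise Euler class itself vanishes. This covers all products of odd spheres and confirms an expectation of Prigge.

## 1. Introduction

Homology and cohomology have rational coefficients unless indicated. Let $X$ be a connected oriented Poincaré duality space of dimension $d>0$. An oriented fibration $\pi\colon E\to B$ with fibre $X$ has a fibre integration map $\pi_!\colon H^*(E)\to H^{*-d}(B)$ and a fibrewise Euler class $e\in H^d(E)$ [HLLR]. Put
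$$\kappa_i=\pi_!(e^{i+1})\in H^{id}(B).$$
The *Euler ring* $E^*(X)\subset H^*(B\mathrm{hAut}^+(X))$ is the $\mathbb Q$-subalgebra generated by the classes $\kappa_i$ of the universal oriented $X$-fibration.

**Theorem A** (Prigge). *For $n\ge1$, the Euler ring $E^*(\mathbb{CP}^n)$ is the polynomial ring on $\kappa_1,\dots,\kappa_{n-1},\kappa_{n+1}$.*

**Theorem B.** *If $H^*(X)$ is an exterior algebra on generators of odd degree, then $e=0$ for every oriented $X$-fibration. In particular $E^*(X)=\mathbb Q$.*

### Previous work

Theorem A is [P, Theorem A]. As reported there, the case $n=2$ follows from work of Randal-Williams [RW], which Chua extended to $n\le4$. Prigge's proof is the only one I know for general $n$. It has four main ingredients:

- the model of the universal fibration built from derivations of a Sullivan algebra;
- duality for complete intersections, to identify $e$;
- the trace identities of [RW], proved with parametrised spectra, for generation;
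- an analysis of leading terms in a Jacobian determinant, for independence.

Prigge also proved that $E^*(X)=\mathbb Q$ if $X$ is rationally a product of simply connected odd spheres of equal dimension, or a finite complex that is rationally a product of two such spheres of different dimensions [P, Theorem B]. That proof uses the same model, chain-level Umkehr maps, and Sullivan's arithmeticity theorem. For other products he obtained $e=0$ over the universal cover of $B\mathrm{hAut}^+(X)$. The last remark of [P] states the expectation that $E^*(X)=\mathbb Q$ for all products of odd spheres.

### What is new

The proof of Theorem A in Section 3 replaces the four ingredients above by the Leray–Hirsch theorem, Lagrange interpolation, Newton's identities and one derivative. Theorem B, proved independently in Section 4, strengthens Prigge's second theorem and establishes his expectation. No result of [P] or [RW] is used.

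Several ideas have earlier sources. The presentation of $H^*(E)$ in Lemma 1 is standard; see [B, §1]. The formula $e=f'(x)$ is in [P], and we derive it by a variant of the diagonal computation in [RW, Lemma 2.3]. The rank of the map sending a polynomial to the values of its derivative at its roots was found by Zarhin [Z1]; see also [R]. We need the rank at only one point, and compute it directly. Zarhin [Z2] and Gorbovickis [Gor] similarly differentiate multipliers at the map $z\mapsto z^n$.

The grading automorphisms used in Section 4 go back to Sullivan [S2], and weights on spaces of homotopy automorphisms are studied in [CS]. For a torus, Theorem B is Sullivan's vanishing theorem for the Euler class of $SL_d(\mathbb Z)$ [S1].

## 2. The definition of the Euler class

Fibre integration is the edge homomorphism to the top row of the Serre spectral sequence. It is natural, $H^*(B)$-linear and transitive. Over a point it is evaluation on the fundamental class.

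Suppose that $B$ is a closed oriented manifold. Let $P=E\times_BE$, let $p\colon P\to E$ be the first projection, and let $\Delta\colon E\to P$ be the diagonal. The spaces $E$ and $P$ satisfy Poincaré duality [Got], with integrals $\int_E=\int_B\pi_!$ and $\int_P=\int_Ep_!$. So there is a unique class $U=\Delta_!(1)\in H^d(P)$ with
$$\int_P z\,U=\int_E\Delta^*z\qquad\text{for all }z\in H^*(P).\tag{1}$$

We use two facts about $e$, both from [HLLR, §3]:

> The class $e$ is natural under pullback, and $e=\Delta^*U$ when the base is a closed oriented manifold.

These facts determine $e$, and they are the rational definition adopted in [P, §4]. Indeed, framed bordism satisfies $\Omega^{\mathrm{fr}}_*(Z)\otimes\mathbb Q\cong H_*(Z)$ for every space $Z$. Hence classes in $H^*(E)$ are detected by maps $M\to E$ from closed stably framed manifolds. Such a map factors through a section of the pullback of $\pi$ to $M$.

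## 3. Proof of Theorem A

Let $h\in H^2(\mathbb{CP}^n)$ be the hyperplane class.

**Lemma 1.** *Let $\pi\colon E\to B$ be a $\mathbb{CP}^n$-fibration over a connected base, with $\pi_1(B)$ fixing $h$. Then $h$ extends to a class $x\in H^2(E)$. For any such $x$ there is a monic polynomial $f$ of degree $n+1$ over $H^{\mathrm{even}}(B)$ such that*
$$H^*(E)=H^*(B)[x]/(f(x)),\qquad \pi_!\Big(\sum_{j=0}^n a_jx^j\Big)=a_n\quad(a_j\in H^*(B)),\qquad e=f'(x).$$

*Proof.* In the Serre spectral sequence we have $E_3=E_2=H^*(B)\otimes H^*(\mathbb{CP}^n)$. The only possible differential on $h$ is $d_3h=c\in H^3(B)$. Since $0=d_3(h^{n+1})=(n+1)\,c\,h^n$, we get $c=0$, so $x$ exists.

By Leray–Hirsch, $1,x,\dots,x^n$ is a basis of $H^*(E)$ over $H^*(B)$. Expressing $x^{n+1}$ in this basis gives $f$. We have $\pi_!(x^j)=0$ for $j<n$ by degree, and $\pi_!(x^n)=1$ by restriction to a fibre.

To prove $e=f'(x)$ we may assume, by Section 2, that $B$ is a closed oriented manifold. Let $y\in H^2(P)$ be the pullback of $x$ along the second projection. By Leray–Hirsch for $p$,
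$$H^*(P)=H^*(E)[y]/(f(y)),$$
and $\Delta^*$ is the substitution $y\mapsto x$. Write $U=g(y)$ with $g\in H^*(E)[t]$ of degree at most $n$.

Taking $z\in p^*H^*(E)$ in (1) gives $p_!U=1$, so $g$ is monic of degree $n$. Taking $z$ to be an arbitrary multiple of $y-x$ gives $(y-x)U=0$. Thus $(t-x)g(t)-f(t)$ has degree at most $n$ and vanishes at $y$, so it is zero. Differentiating $f(t)=(t-x)g(t)$ at $t=x$ gives $f'(x)=g(x)=\Delta^*U=e$. ∎

Adding a class from $H^2(B)$ to $x$, we can arrange that $f$ has no $t^n$ term:
$$f(t)=t^{n+1}+b_{n-1}t^{n-1}+\dots+b_1t+b_0 .$$
Now regard the $b_k$ as indeterminates. Let $K_i\in\mathbb Q[b_0,\dots,b_{n-1}]$ be the coefficient of $t^n$ in the remainder of $f'(t)^{i+1}$ on division by $f(t)$. Lemma 1 says that $\kappa_i$ is obtained from $K_i$ by substituting the classes $b_k\in H^*(B)$.

**Lemma 2.** *The polynomials $K_1,\dots,K_{n-1},K_{n+1}$ are algebraically independent, and every $K_i$ lies in the $\mathbb Q$-algebra they generate.*

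*Proof.* Give the $b_k$ complex values for which $f$ has distinct roots $\lambda$, and put $w_\lambda=f'(\lambda)$. By Lagrange interpolation, the remainder of a polynomial $q$ modulo $f$ is
$$\sum_\lambda \frac{q(\lambda)}{w_\lambda}\cdot\frac{f(t)}{t-\lambda}.$$
Its $t^n$ coefficient is $\sum_\lambda q(\lambda)/w_\lambda$. Taking $q=(f')^{i+1}$ and $q=1$ gives
$$K_i=\sum_\lambda w_\lambda^{\,i},\qquad\qquad \sum_\lambda w_\lambda^{-1}=0.\tag{2}$$

*Generation.* Let $\sigma_1,\dots,\sigma_{n+1}$ be the elementary symmetric functions of the $n+1$ numbers $w_\lambda$. The second equation in (2) says that $\sigma_n=0$. By Newton's identities every $K_i$ is a polynomial in the $\sigma_j$, and
$$K_j=(-1)^{j-1}j\,\sigma_j+(\text{a polynomial in }\sigma_1,\dots,\sigma_{j-1})\qquad(1\le j\le n+1).$$
Solve these equations successively for the $\sigma_j$ with $j\ne n$. This expresses every $K_i$ as a fixed rational polynomial in $K_1,\dots,K_{n-1},K_{n+1}$. The resulting identities hold on a dense subset of $\mathbb C^n$, hence in $\mathbb Q[b_0,\dots,b_{n-1}]$.

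*Independence.* We differentiate at $f=t^{n+1}-1$. Its roots are the $(n+1)$-st roots of unity $\zeta$, and $w_\zeta=(n+1)\zeta^{-1}$. Under the deformation $f+\varepsilon t^k$, where $0\le k\le n-1$, the root $\zeta$ moves with velocity $-\zeta^k/f'(\zeta)$. Therefore
$$\frac{\partial w_\zeta}{\partial b_k}=k\zeta^{k-1}-\zeta^k\,\frac{f''(\zeta)}{f'(\zeta)}=(k-n)\,\zeta^{k-1}.$$
By (2),
$$\frac{\partial K_i}{\partial b_k}=i(k-n)(n+1)^{i-1}\sum_\zeta\zeta^{k-i}=
\begin{cases}i(k-n)(n+1)^i&\text{if } i\equiv k \pmod{n+1},\\ 0&\text{otherwise.}\end{cases}$$
So at this point the Jacobian matrix of $(K_{n+1},K_1,\dots,K_{n-1})$ with respect to $(b_0,b_1,\dots,b_{n-1})$ is diagonal, with nonzero diagonal entries. The image of this map $\mathbb C^n\to\mathbb C^n$ therefore contains a nonempty open set, and its components satisfy no nonzero polynomial relation. ∎

*Proof of Theorem A.* By Lemma 2, it suffices to show that the universal classes $\kappa_i$ and the polynomials $K_i$ satisfy the same relations.

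The monodromy of the universal fibration acts on $H^2(\mathbb{CP}^n;\mathbb Z)=\mathbb Z$ by signs. So Lemma 1 applies over a cover of degree at most two. Pullback to a finite cover is injective in rational cohomology. Hence every relation among the $K_i$ holds among the $\kappa_i$.

Conversely, consider the projectivisation of the universal vector bundle over $BSU(n+1)$, with $x=c_1(\mathcal O(1))$. By the projective bundle formula,
$$f(t)=t^{n+1}+c_2t^{n-1}+\dots+c_{n+1}.$$
These Chern classes are algebraically independent. Hence every relation among the universal $\kappa_i$ holds among the $K_i$. ∎

## 4. Proof of Theorem B

After rationalising the fibre, we find a symmetry that multiplies $e$ by $2^d$, although all its eigenvalues in degree $d$ are smaller than $2^d$.

By Section 2 we may work over closed oriented manifolds. If $d$ is odd, interchanging the factors of $P$ fixes $\Delta$ and changes the sign of $\int_P$. By (1) it changes the sign of $U$, so $e=-e=0$. From now on $d$ is even.

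Let $k_1,\dots,k_r$ be the degrees of the exterior generators. These generators define a rational homology isomorphism
$$X\longrightarrow Y=\prod_{l=1}^rK(\mathbb Q,k_l).$$
So $Y$ is the $\mathbb Q$-completion of $X$, which for simply connected $X$ is the usual rationalisation. An orientation of a $Y$-fibration means a locally constant choice of generator of the rational group $H_d$ of the fibres.

Let $G$ be the monoid of based self-equivalences of $Y$ acting trivially on $H_d(Y)$. Then $BG$ classifies oriented $Y$-fibrations with a section, and the universal example is the bar construction $B(*,G,Y)\to BG$ [M].

### Step 1. The Euler class defines a functional $\epsilon\colon H_d(BG)\to\mathbb Q$

Let $E\to M$ be an oriented $Y$-fibration over a closed connected oriented $m$-manifold. Then $H^*(E)$ still satisfies Poincaré duality. Indeed, the pairing of the Serre $E_2$-page into $E_2^{m,d}=\mathbb Q$ is perfect, by duality on $M$ with local coefficients. No differential enters or leaves this corner. By the Leibniz rule the pairing stays perfect on every page, and hence it is perfect on $H^*(E)$.

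The same argument applies to $P$, whose fibre over $M$ is $Y\times Y$. So (1) defines $U$ and $e=\Delta^*U$ for such fibrations too, component by component if $M$ is disconnected. If $m=d$ and $s$ is a section, put
$$\epsilon(M,E,s)=\int_Ms^*e.$$

This number is additive under disjoint union. We check that it vanishes if $M=\partial W$ and the oriented fibration and section extend over the compact oriented manifold $W$. Extend them over the double $D=W\cup_MW$ by the fold map, and use subscripts to indicate the base.

The Mayer–Vietoris coboundary $\delta\colon H^*(P_M)\to H^{*+1}(P_D)$ is $H^*(P_D)$-linear. Such coboundaries commute with $\Delta^*$ and with fibre integration, and on the base $\int_D\delta a=\int_Ma$. Hence, for $z\in H^*(P_M)$,
$$\int_{P_M}z\cdot U_D|_{P_M}=\int_{P_D}\delta z\cdot U_D=\int_{E_D}\Delta^*\delta z=\int_{E_M}\Delta^*z .$$
So $U_D$ restricts to $U_M$. Thus $s^*e$ extends over $W$, and its integral over $M$ is zero.

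It follows that $\epsilon$ is a linear functional on $\Omega_d^{\mathrm{fr}}(BG)\otimes\mathbb Q=H_d(BG)$.

Fibrewise $\mathbb Q$-completion [BK, Ch. I, §8] maps any $X$-fibration over $M$ to a $Y$-fibration over $M$, by a rational homology isomorphism on each fibre. It preserves $H^*(E)$, $H^*(P)$, $\Delta^*$ and the integrals, so it preserves $\int_Ms^*e$. By Section 2 these numbers detect the Euler class of every oriented $X$-fibration. It therefore suffices to prove that $\epsilon=0$.

### Step 2. A symmetry multiplies $\epsilon$ by $2^d$

Let $\varphi\colon Y\to Y$ be multiplication by $2^{k_l}$ on the $l$-th factor. With functorial models of Eilenberg–Mac Lane spaces, this is a based homeomorphism. It acts on $H^q(Y)$ and $H_q(Y)$ by $2^q$.

Conjugation $g\mapsto\varphi g\varphi^{-1}$ induces a based map $\Phi\colon BG\to BG$. It is covered by a section-preserving self-map of $B(*,G,Y)$ that is $\varphi$ on the fibre. So composing a classifying map with $\Phi$ gives the same fibration and section, with the fundamental class of the fibre multiplied by $2^{-d}$.

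This multiplies $\int_E$ by $2^{-d}$ and $\int_P$ by $2^{-2d}$. By (1) it multiplies $U$ by $2^d$. Hence
$$\epsilon\circ\Phi_*=2^d\,\epsilon.\tag{3}$$

### Step 3. The eigenvalues of $\Phi_*$ are too small

Let $\iota_l\in H^{k_l}(Y)$ be the fundamental class of the $l$-th factor. A based map $g\colon Y\to Y$ is determined up to homotopy by the classes $g^*\iota_l$. Conjugation by $\varphi$ does not change these classes. So $\Phi$ acts trivially on $\Gamma=\pi_1(BG)=\pi_0(G)$.

For $j\ge1$, the standard description of maps into Eilenberg–Mac Lane spaces gives
$$\pi_j(G)\cong\bigoplus_l\widetilde H^{k_l-j}(Y).$$
Here $\alpha\colon S^j\times Y\to Y$ corresponds to the slant products $\alpha^*\iota_l/[S^j]$. Conjugation by $\varphi$ multiplies the $l$-th of these by $2^{k_l}\cdot2^{-(k_l-j)}=2^j$. Thus, for $j\ge2$, the group $V_j=\pi_j(BG)$ is a finite-dimensional rational vector space on which $\Phi$ acts by $2^{j-1}$.

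The homology of $K(V_j,j)$ is the free graded-commutative algebra on $V_j$ in degree $j$. So $\Phi$ acts on its part of degree $aj$ by $2^{a(j-1)}$.

Let $\widetilde{BG}$ be the universal cover, equipped with the based lift of $\Phi$. Apply the Serre spectral sequence to each stage of its Postnikov tower. It follows that $H_q(\widetilde{BG})$ is finite-dimensional, and that for $q>0$ every eigenvalue of $\Phi_*$ on it has the form $2^w$ with $w<q$. For $q=0$ the eigenvalue is $1$. Hence there is a polynomial $\rho$ with $\rho(2^d)\ne0$ such that $\rho(\Phi_*)$ annihilates $H_q(\widetilde{BG})$ for all $q\le d$.

Finally, consider the spectral sequence
$$H_a\big(\Gamma;H_q(\widetilde{BG})\big)\Longrightarrow H_{a+q}(BG).$$
Since $\Phi$ is the identity on $\Gamma$, it acts on these terms through the coefficients alone. So $\rho(\Phi_*)$ annihilates the $d+1$ terms of total degree $d$, and $\rho(\Phi_*)^{d+1}$ annihilates $H_d(BG)$. By (3),
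$$0=\epsilon\circ\rho(\Phi_*)^{d+1}=\rho(2^d)^{d+1}\,\epsilon .$$
Therefore $\epsilon=0$, which proves Theorem B. ∎
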